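\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}^3}
\newcommand{\N}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Index and Boundary Components]{Index and Boundary Components of Free Boundary Minimal Surfaces}
\author{Claude}
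\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an orientable free boundary minimal surface with $b$ boundary components in a strictly convex domain of $\R^3$ has Morse index at least $b$. In the unit ball the index is at least $b+1$ unless the surface is a flat disk. As an application, an embedded free boundary minimal surface of index 4 in the ball is the critical catenoid, unless it has genus zero and exactly three boundary components. That one case remains open. We also bound the area linearly in terms of the index.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with lower bounds for the Morse index of a free boundary minimal surface (FBMS), that is, a minimal surface $\Sigma$ in a domain $\Omega\subset\R^3$ which meets $\partial\Omega$ at a right angle along $\partial\Sigma$. All surfaces are smooth, compact, connected, orientable and properly immersed. We write $g$ for the genus, $b$ for the number of boundary components and $\Ind(\Sigma)$ for the Morse index.

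The most studied domain is the unit ball $\B$, where Fraser and Schoen \cite{FS16} tied the subject to extremal Steklov eigenvalues. The equatorial disk has index 1. Every other FBMS in $\B$ has index at least 4, and the critical catenoid has index exactly 4 \cite{Devyver,SZ,Tran20}. By analogy with Urbano's theorem on the Clifford torus \cite{Urbano}, one expects the critical catenoid to be the only FBMS of index 4; see \cite{Tran20} and \cite[Open Question 6]{Li}.

Tran \cite{Tran20} proved this for annuli, and showed that an embedded FBMS of index 4 has genus zero. What remains in the embedded case is therefore to control $b$. The general estimate available for this purpose is
\begin{equation}\label{old}
\Ind(\Sigma)\geq \tfrac13(2g+b-1).
\end{equation}
It was obtained by Ambrozio, Carlotto and Sharp \cite{ACS} and by Sargent \cite{Sargent}, using the harmonic one-forms of Ros \cite{Ros}. As recorded recently in \cite{Tran26}, it leaves the conjecture open for $3\leq b\leq 13$. Much more is known in the presence of symmetry: for instance, surfaces of genus zero with prismatic symmetry of order $4b$ have index $2b$ \cite{KS,Tran26}.

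Our first result raises the coefficient of $b$ from $1/3$ to $1$, with no assumption of symmetry or embeddedness. Let $\Gamma_1,\dots,\Gamma_b$ be the boundary components and $L_i$ their lengths. When $\Omega=\B$, let $K_i$ be the total geodesic curvature of $\Gamma_i$ as a curve in the unit sphere, and set
\begin{equation}\label{defN}
N_i=\#\{n\in\Z:\ |2\pi n-K_i|<L_i\}.
\end{equation}
This number does not depend on the sign of $K_i$.

\begin{theorem}\label{main1}
Let $\Sigma$ be a FBMS in a smooth domain $\Omega\subset\R^3$ whose boundary has positive definite second fundamental form. Then
\[\Ind(\Sigma)\geq b.\]
If $\Omega=\B$, then moreover:
\begin{itemize}
\item each $N_i$ is at least $1$, and $\Ind(\Sigma)\geq N_1+\dots+N_b$;
\item $\Ind(\Sigma)\geq b+1$ unless $\Sigma$ is an equatorial disk.
\end{itemize}
\end{theorem}

\begin{remark}
The bound $\sum N_i$ is attained by both the disk and the critical catenoid; see Section \ref{examples}. Together with the upper bound in \cite{Tran26} and \cite[Theorem 1.3]{PSW}, Theorem \ref{main1} gives $b+1\leq\Ind(\Sigma)\leq 3b-3$ for embedded surfaces of genus zero in $\B$ with $b\geq3$.
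\end{remark}

As an application, we settle ten of the eleven open cases of the conjecture for embedded surfaces.

\begin{theorem}\label{main2}
A FBMS in $\B$ with Morse index $4$ has at most three boundary components. If it is embedded, then either it is congruent to the critical catenoid, or it has genus zero and exactly three boundary components.
\end{theorem}

\begin{remark}
We are not able to exclude the second alternative, so the full conjecture is not proved here. The known surface of that topological type, the prismatic trinoid, has index 6 \cite{KS,Tran26}.
\end{remark}

A simpler version of the argument strengthens \eqref{old} in every genus.

\begin{theorem}\label{main3}
Let $\Sigma$ be a FBMS in a smooth domain $\Omega\subset\R^3$, and let $H$ be the sum of the principal curvatures of $\partial\Omega$. Then
\[\Ind(\Sigma)\geq\frac23\Big(g-1+\sum_{i=1}^b\Big\lceil\frac1{2\pi}\int_{\Gamma_i}H\Big\rceil\Big).\]
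In particular, $\Ind(\Sigma)\geq\frac23(g+b-1)$ if $H>0$. For $\Omega=\B$,
\[\operatorname{Area}(\Sigma)\leq\frac{\pi}{4}\big(3\Ind(\Sigma)+2-2g\big).\]
\end{theorem}

For comparison, the length estimate of Fraser and Li \cite{FL} combined with \eqref{old} gives $\operatorname{Area}(\Sigma)\leq2\pi(3\Ind(\Sigma)+1)$ for embedded surfaces in $\B$.

Our test functions are complex valued. They solve $2\db f=i\,\theta\circ A$, where $A$ is the shape operator and $\theta$ is a holomorphic one-form. For such $f$, the index form is minus a square plus the quadratic form of an ordinary differential operator on $\partial\Sigma$. We require the boundary values to lie in a negative subspace for that operator, and count solutions by the Riemann--Roch theorem. Every solution is then a negative direction. There is no averaging over three coordinates, which is the source of the factor $1/3$ in \eqref{old}.

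Several ingredients come from earlier work. Complexifying the second variation and counting holomorphic sections goes back to Micallef and Moore \cite{MM}, and to Fraser \cite{Fraser} for free boundaries. The square in our identity plays the role of the conformality defect in the comparison of area and energy by Ejiri and Micallef \cite{EM} and Lima \cite{Lima}. The pairs $(f,\theta)$ may be viewed as variations of the spinor Weierstrass data \cite{KSch}; for another use of spinors in stability questions see \cite{Stryker}. Our count is modelled on the index theory of meromorphic Gauss maps \cite{EK,MR}. Finally, the step from $b$ to $b+1$ uses Tran's observation \cite{Tran20} that a Jacobi field vanishing on the boundary contributes to the index.

Section \ref{notation} fixes notation and contains the dimension count. The three theorems are proved in Section \ref{indextheorem}. In Section \ref{examples} we evaluate the bound on the critical catenoid and discuss the remaining case.

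\section{Notation and Preliminaries}\label{notation}

We use the following conventions.
\begin{itemize}
\item $X$ is the position vector, $\nu$ is a unit normal of $\Sigma$, and $\zeta=\ip{X,\nu}$. For $a\in\R^3$ we write $X_a=\ip{X,a}$, $\nu_a=\ip{\nu,a}$, and so on.
\item The complex structure of $\Sigma$ is $jW=\nu\times W$.
\item $A=-d\nu$ is the shape operator. By minimality, $A$ and $jA=-Aj$ are symmetric, trace-free and divergence-free, $A^2=\frac12|A|^2\,\mathrm{Id}$, and the Gauss curvature is $-\frac12|A|^2$.
\item Along $\partial\Sigma$, $\eta$ is the outward conormal, which is also the outward normal of $\partial\Omega$. The boundary is oriented by $T=j\eta$, and a prime denotes the derivative with respect to arclength $s$. We put $k=\ip{A\eta,\eta}$.
\item $\II$ is the second fundamental form of $\partial\Omega$, viewed either as a bilinear form or as an endomorphism, and $H$ is its trace. For the unit ball, $\II=\mathrm{Id}$.
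\item Inner products and symmetric forms are extended to complex vectors as Hermitian forms, linear in the first slot.
\end{itemize}
Since $\eta'=\II\,T$, along $\partial\Sigma$ we have
\begin{equation}\label{frame}
A\eta=k\eta+\II(T,\nu)T,\qquad \nu'=kT-\II(T,\nu)\eta,\qquad T'=-k\nu-\II(T,T)\eta .
\end{equation}
In the ball we may thus take $K_i=\int_{\Gamma_i}k$.

The index form is
\[S(f,f)=\int_\Sigma\big(|\nabla f|^2-|A|^2|f|^2\big)-\int_{\partial\Sigma}\II(\nu,\nu)|f|^2,\]
and $\Ind(\Sigma)$ is its number of negative eigenvalues. Passing to complex valued functions does not change this number, provided dimensions are counted over $\C$.

\begin{lemma}\label{linalg}
Let $W\subset C^\infty(\Sigma,\C)$ be a complex subspace on which $S\leq0$ and which meets $\ker S$ only in $0$. Then $\dim_\C W\leq\Ind(\Sigma)$.
\end{lemma}
\begin{proof}
If $f$ is $L^2$-orthogonal to the negative eigenfunctions, then $S(f,f)\geq0$, with equality only for $f\in\ker S$. So $W$ projects injectively to the span of those eigenfunctions.
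\end{proof}

\subsection{The boundary operator}
Let $\Gamma$ be a boundary component, of length $L$. A section of $T\partial\Omega\otimes\C$ along $\Gamma$ has the form $Y=f\nu+zT$, and we identify it with $(f,z)\in\C^2$. Let $D=-i\nabla^{\partial\Omega}_T$. By \eqref{frame},
\begin{equation}\label{defD}
DY=-i\big((f'-kz)\nu+(z'+kf)T\big).
\end{equation}
This operator is self-adjoint and anticommutes with complex conjugation. For $\mu\in\R$ we define the Hermitian form
\[B_\mu(Y,Z)=\int_\Gamma\ip{(D-\mu\II)Y,Z}.\]

\subsection{Admissible pairs}
\begin{definition}
A smooth function $f:\Sigma\to\C$ and a smooth $(1,0)$-form $\theta$ are an \emph{admissible pair} if
\begin{equation}\label{system}
\db\theta=0,\qquad 2\,\db f=i\,\theta\circ A .
\end{equation}
The \emph{boundary value} of the pair is $Y=f\nu+\theta(\eta)T$.
\end{definition}
Note that $\theta\circ A$ has type $(0,1)$ because $A$ anticommutes with $j$. Admissible pairs form a complex vector space. A pair is determined by its boundary value: if $Y=0$, then $\theta=0$, so $f$ is holomorphic and vanishes on $\partial\Sigma$.

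To write \eqref{system} in real terms, put $f=u+iv$ and $\theta(W)=\ip{V,W}-i\ip{V,jW}$ for a real tangent field $V$. Then \eqref{system} becomes
\begin{equation}\label{realsystem}
\nabla V\text{ is symmetric and trace-free},\qquad \nabla v-j\nabla u=AV .
\end{equation}

\subsection{Counting solutions}
Given a smooth map $U:\Gamma\to GL_r(\C)$, let $\deg U$ be the winding number of $\det U$, and define
\[\N(U)=\Big\{U\psi:\ \psi\in C^\infty(\Gamma,\C^r),\ \ \psi=\sum_{n\leq0}\psi_ne^{2\pi ins/L}\Big\}.\]

\begin{lemma}\label{RR}
We have the following.
\begin{itemize}
\item[a.] Let $U_i:\Gamma_i\to GL_2(\C)$ be smooth. Let $\N'$ be a space of smooth sections over $\partial\Sigma$ which contains $\bigoplus_i\N(U_i)$ with finite codimension $e$. Then the admissible pairs with boundary value in $\N'$ form a space of complex dimension at least
\[e+\sum_{i}(\deg U_i+1).\]
\item[b.] Let $U_i:\Gamma_i\to\C\setminus\{0\}$ be smooth. Then the holomorphic one-forms with $\theta(\eta)\in\bigoplus_i\N(U_i)$ form a space of complex dimension at least
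\[g-1+\sum_i(\deg U_i+1).\]
\end{itemize}
\end{lemma}
\begin{proof}
In the frame $U_i$, the operator defining our equations has principal part $\partial_\eta+i\partial_s$ along $\Gamma_i$, up to an invertible factor. Requiring the positive Fourier modes to vanish is therefore an Atiyah--Patodi--Singer boundary condition. We use two standard facts about such conditions \cite{APS,BB}. First, the operator together with the projection of the boundary value defines a Fredholm map
\[H^1(\Sigma)\longrightarrow L^2(\Sigma)\oplus \Big(H^{1/2}(\partial\Sigma)\Big/\overline{\textstyle\bigoplus_i\N(U_i)}\Big).\]
Second, solutions with smooth data are smooth up to the boundary. Passing to $\N'$ divides the target by a further subspace of dimension $e$, and so raises the Fredholm index by $e$. Since the dimension of the kernel is at least the Fredholm index, it suffices to compute the latter for $e=0$.

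We do so by deformation. Choose a conformal collar $\{1-\epsilon<|w|\leq1\}$ of each $\Gamma_i$, and let $d_i=\deg U_i$. Scale the zeroth order term $\theta\circ A$ down to zero, and deform the parameter $2\pi s/L_i$ to $\arg w$ through diffeomorphisms. Replace $\theta(\eta)$ by its positive multiple $\theta/(dw/w)$. Finally, deform $U_i$ to $\operatorname{diag}(w^{d_i},1)$ in case (a) and to $w^{d_i}$ in case (b). These changes can be absorbed into diffeomorphisms of $\Sigma$ and bundle automorphisms. They give a continuous family of Fredholm problems, so the index is unchanged.

Now glue a disk $\{|w|\geq1\}\cup\{\infty\}$ to each $\Gamma_i$, and call its point at infinity $p_i$. We obtain a closed Riemann surface of genus $g$, with canonical bundle $\mathcal K$. Each scalar problem is now $\db$ on the restriction to $\Sigma$ of a holomorphic line bundle $\mathcal L$, subject to the condition that the boundary values extend holomorphically over the disks. Its kernel is $H^0(\mathcal L)$. By Stokes' theorem, its cokernel is dual to $H^0(\mathcal K\otimes\mathcal L^{-1})$. By Riemann--Roch, its index is $\deg\mathcal L+1-g$.

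In case (a) the bundles are $\mathcal O(\sum d_ip_i)$ and $\mathcal K(\sum p_i)$, so the total index is
\[\Big(\sum d_i+1-g\Big)+(b+g-1)=\sum(d_i+1).\]
In case (b) the bundle is $\mathcal K(\sum(d_i+1)p_i)$, and the index is $g-1+\sum(d_i+1)$.
\end{proof}

\section{Index Theorems}\label{indextheorem}

We begin with the identity on which the paper rests. It holds in any domain.

\begin{lemma}\label{key}
Let $(f,\theta)$ be an admissible pair with boundary value $Y$. Then, in the notation of \eqref{realsystem},
\[S(f,f)=-\int_\Sigma|\nabla V+vA+u\,jA|^2+\int_{\partial\Sigma}\ip{(D-\II)Y,Y}.\]
\end{lemma}
\begin{proof}
By \eqref{realsystem}, $|AV|^2=|\nabla f|^2-2\ip{j\nabla u,\nabla v}$. The last inner product is the density of $du\wedge dv$, so
\begin{equation}\label{id1}
\int_\Sigma|\nabla f|^2=\int_\Sigma|AV|^2+\int_{\partial\Sigma}\im(f'\bar f).
\end{equation}
The field $V$ is dual to a harmonic one-form, and Bochner's formula gives $\frac12\Delta|V|^2=|\nabla V|^2-|AV|^2$. Hence
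\begin{equation}\label{id2}
\int_\Sigma|\nabla V|^2=\int_\Sigma|AV|^2+\int_{\partial\Sigma}\ip{\nabla_\eta V,V}.
\end{equation}
Let $C=vA+u\,jA$. This tensor is symmetric, $|C|^2=|A|^2|f|^2$, and
\[\dv C=A\nabla v+jA\nabla u=A(\nabla v-j\nabla u)=A^2V.\]
Therefore
\begin{equation}\label{id3}
\int_\Sigma\ip{C,\nabla V}=-\int_\Sigma|AV|^2+\int_{\partial\Sigma}\ip{C\eta,V}.
\end{equation}
Add \eqref{id1}, \eqref{id2} and twice \eqref{id3}. The terms $|AV|^2$ cancel, leaving
\begin{multline}\label{id4}
\int_\Sigma\big(|\nabla f|^2-|A|^2|f|^2\big)+\int_\Sigma|\nabla V+C|^2\\
=\int_{\partial\Sigma}\Big(\im(f'\bar f)+\ip{\nabla_\eta V,V}+2\ip{C\eta,V}\Big).
\end{multline}

Along the boundary write $V=x\eta+yT$, so that $z=\theta(\eta)=x-iy$. Then
\[\nabla_TV=\big(x'-\II(T,T)y\big)\eta+\big(y'+\II(T,T)x\big)T.\]
Since $\nabla V$ is symmetric and trace-free, this determines $\nabla_\eta V$, and we get
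\begin{equation}\label{id5}
\ip{\nabla_\eta V,V}=yx'-xy'-\II(T,T)|V|^2=\im(z'\bar z)-\II(T,T)|z|^2 .
\end{equation}
Next, \eqref{frame} gives
\begin{align*}
\ip{C\eta,V}&=k(vx+uy)-\II(T,\nu)(ux-vy)\\
&=k\im(f\bar z)-\II(T,\nu)\re(f\bar z).
\end{align*}
On the other hand, by \eqref{defD},
\[\re\ip{DY,Y}=\im(f'\bar f)+\im(z'\bar z)+2k\im(f\bar z).\]
Substituting into \eqref{id4} and subtracting $\int_{\partial\Sigma}\II(\nu,\nu)|f|^2$ gives the result.
\end{proof}

\begin{remark}
For a unit vector $a$, the function $f=i\nu_a$ and the field $V=-a+\nu_a\nu$ solve \eqref{realsystem}, and the square vanishes. In the ball, Lemma \ref{key} then reduces to the known formula $S(\nu_a,\nu_a)=\int_{\partial\Sigma}(2X_a^2-1)$ of \cite{FS16,Tran20}.
\end{remark}

\begin{corollary}\label{principle}
Suppose that $B_1$ is negative definite on $\N(U_i)$ for each $i$. Then $\Ind(\Sigma)\geq\sum_i(\deg U_i+1)$.
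\end{corollary}
\begin{proof}
A nonzero admissible pair has nonzero boundary value. If that value lies in $\bigoplus_i\N(U_i)$, then $S(f,f)<0$ by Lemma \ref{key}. In particular $(f,\theta)\mapsto f$ is injective on such pairs. Now apply Lemmas \ref{RR}(a) and \ref{linalg}.
\end{proof}

Theorem \ref{main1} is the combination of Propositions \ref{convex}, \ref{ball} and \ref{plusone} below.

\subsection{Convex domains}

\begin{lemma}\label{eigen}
Suppose $\II>0$. On each boundary component $\Gamma$ there are $\mu\in[0,1)$ and a section $Y\not\equiv0$ with $DY=\mu\II Y$.
\end{lemma}
\begin{proof}
The operator $\II^{-1}D$ is elliptic, and it is self-adjoint for the norm $\|Y\|^2=\int_\Gamma\II(Y,Y)$. Its spectrum is discrete and, by complex conjugation, symmetric about $0$. So it is enough to find a section $\xi$ with $\|\II^{-1}D\xi\|<\|\xi\|$.

For $a\in\R^3$ let $\xi_a=a-\ip{a,\eta}\eta$. Then
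\begin{equation}\label{xi}
\nabla^{\partial\Omega}_T\xi_a=-\ip{a,\eta}\II\,T .
\end{equation}
Summing over an orthonormal basis of $\R^3$,
\[\sum_a\|\II^{-1}D\xi_a\|^2=\int_\Gamma\II(T,T)<\int_\Gamma H=\sum_a\|\xi_a\|^2 .\]
Hence one of the $\xi_a$ has the required property.
\end{proof}

\begin{proposition}\label{convex}
If $\II>0$, then $\Ind(\Sigma)\geq b$.
\end{proposition}
\begin{proof}
Fix $\Gamma$, and take $\mu$ from Lemma \ref{eigen}. In the frame $(\nu,T)$, the equation $DY=\mu\II Y$ reads
\[Y'=\left(\begin{pmatrix}0&k\\-k&0\end{pmatrix}+i\mu\II\right)Y .\]
Its fundamental matrix $P(s)$, with $P(0)=\mathrm{Id}$, is unitary, and $\det P(s)=\exp(i\mu\int_0^sH)$. There is a periodic solution, so $P(L)=e^{i\Theta}$ for a Hermitian matrix $\Theta$ with eigenvalues $0$ and $\vartheta\in[0,2\pi)$.

The unitary matrix $U(s)=P(s)e^{-is\Theta/L}$ is $L$-periodic, and
\[2\pi\deg U=\mu\int_\Gamma H-\vartheta>-2\pi .\]
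Thus $\deg U\geq0$. Moreover,
\[(D-\mu\II)(U\psi)=U\big(-i\psi'-L^{-1}\Theta\psi\big).\]
As $\Theta\geq0$, it follows that $B_\mu\leq0$ on $\N(U)$. Since $\mu<1$ and $\II>0$, the form $B_1$ is negative definite there. Corollary \ref{principle} finishes the proof.
\end{proof}

\subsection{The unit ball}
In this subsection $\Omega=\B$, so that $\II=\mathrm{Id}$ and $\eta=X$.

\begin{proposition}\label{ball}
Each $N_i$ is at least $1$, and $\Ind(\Sigma)\geq\sum_iN_i$.
\end{proposition}
\begin{proof}
Fix a component and drop the subscript. For $e_\pm=(\nu\pm iT)/\sqrt2$ we have $D(\psi e_\pm)=(-i\psi'\mp k\psi)e_\pm$. So the eigenvalues and eigensections of $D$ are
\[\lambda_n^\pm=\frac{2\pi n\mp K}{L},\qquad Y_n^\pm=\exp\Big(i\lambda^\pm_ns\pm i\int_0^sk\Big)e_\pm,\qquad n\in\Z .\]
Exactly $2N$ of these eigenvalues lie in $(-1,1)$. Hence $N\geq1$ by Lemma \ref{eigen}.

Let $n_\pm$ be the largest integer $n$ with $\lambda_n^\pm<1$, and let $U$ be the matrix with columns $Y^+_{n_+}$ and $Y^-_{n_-}$. Then $\N(U)$ consists of the smooth sections in the spectral subspace $\{D<1\}$, so $B_1$ is negative definite on it. The coefficient of $Y_n^\pm$ has winding number $n$, which gives $\deg U=n_++n_-$. The integers counted in \eqref{defN} are those with $-n_-\leq n\leq n_+$. Therefore $\deg U+1=N$, and Corollary \ref{principle} applies.
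\end{proof}

From now on, $\N_i$ denotes the space $\N(U)$ just constructed on $\Gamma_i$. Recall that $\zeta$ satisfies $(\Delta+|A|^2)\zeta=0$, with $\zeta=0$ and $\partial_\eta\zeta=-k$ on $\partial\Sigma$. Consequently, for every function $f$,
\begin{equation}\label{zeta}
S(f,\zeta)=-\int_{\partial\Sigma}kf .
\end{equation}
We want the negative directions found above to be $S$-orthogonal to $\zeta$. The next lemma shows that this can be arranged without losing a dimension.

\begin{lemma}\label{tilt}
Suppose that $N_i=1$ and that $k\not\equiv0$ on $\Gamma_i$. Then there is a smooth section $Y_0\notin\N_i$ such that $B_1$ is negative definite on
\[\Big\{Y=f\nu+zT\in\N_i\oplus\C Y_0:\ \int_{\Gamma_i}kf=0\Big\}.\]
\end{lemma}
\begin{proof}
All integrals are over $\Gamma_i$, and $(\cdot,\cdot)$ is the $L^2$ inner product. Choose an orthonormal basis $a_1,a_2,a_3$ of $\R^3$ with $a_1$ and $a_2$ orthogonal to $\int X$. The curve does not lie in a great circle, so
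\[\int(2X_{a_1}^2-1)+\int(2X_{a_2}^2-1)=-2\int X_{a_3}^2<0 .\]
Pick $a\in\{a_1,a_2\}$ with $\int X_a^2<\int(1-X_a^2)$, and put $\xi=a-X_aX$ and $\xi^*=X\times\xi$. By \eqref{xi}, $(D\xi,D\xi)<(\xi,\xi)$. By \eqref{frame},
\begin{equation}\label{orth}
(k\nu,\xi)=-\int(T_a'+X_a)=0,\qquad (k\nu,\xi^*)=\int kT_a=\int\nu_a'=0 .
\end{equation}

Fix $\mu\in(0,1)$ so close to $1$ that $(D\xi,D\xi)<\mu^2(\xi,\xi)$ and $D$ has no eigenvalue in $[\mu,1)$. Then $B_\mu\leq0$ on $\N_i$. The operator $G=D^2-\mu^2$ is real and invertible, and it has exactly $2N_i=2$ negative eigenvalues. It commutes with the parallel rotation $Y\mapsto X\times Y$, so
\[(G\xi^*,\xi^*)=(G\xi,\xi)<0,\qquad (G\xi,\xi^*)=0 .\]
Thus $\xi$ and $\xi^*$ span a maximal negative subspace for $G$, and $G$ is positive definite on its $G$-orthogonal complement. By \eqref{orth}, the nonzero real section $Z=G^{-1}(k\nu)$ lies in that complement. Hence $(GZ,Z)>0$.

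Set $Y_0=(D+\mu)Z$, so that $(D-\mu)Y_0=k\nu$. The number $B_\mu(Y_0,Y_0)=(GZ,DZ)+\mu(GZ,Z)$ is real, while $(GZ,DZ)$ is purely imaginary. Therefore
\[B_\mu(Y_0,Y_0)=\mu(GZ,Z)>0,\]
and in particular $Y_0\notin\N_i$.

Finally, let $Y\in\N_i\oplus\C Y_0$ satisfy $\int kf=0$, that is, $B_\mu(Y,Y_0)=0$. If $B_\mu(Y,Y)$ were positive, then $B_\mu$ would be positive definite on the plane spanned by $Y$ and $Y_0$. This is impossible, because that plane meets $\N_i$ nontrivially. So $B_\mu(Y,Y)\leq0$, and $B_1(Y,Y)\leq-(1-\mu)(Y,Y)$.
\end{proof}

\begin{proposition}\label{plusone}
If $\Sigma\subset\B$ is not an equatorial disk, then $\Ind(\Sigma)\geq b+1$.
\end{proposition}
\begin{proof}
By Proposition \ref{ball} we may assume that every $N_i$ equals $1$. If $k$ vanished identically on some $\Gamma_i$, then so would $A$, by \eqref{frame}. The Hopf differential is holomorphic, so $\Sigma$ would be flat, and hence an equatorial disk. Thus Lemma \ref{tilt} applies on every component and provides sections $Y_{0,i}$.

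Apply Lemma \ref{RR}(a) to $\N'=\bigoplus_i(\N_i\oplus\C Y_{0,i})$, for which $e=b$. It yields a space of admissible pairs of dimension at least $2b$. Imposing the $b$ conditions $\int_{\Gamma_i}kf=0$ leaves dimension at least $b$. By Lemmas \ref{key} and \ref{tilt}, the corresponding functions $f$ form a space $W$ with $\dim_\C W\geq b$ on which $S$ is negative definite.

By \eqref{zeta}, $S(W,\zeta)=0$ and $S(\zeta,\zeta)=0$, while $\zeta\notin\ker S$. Hence $\zeta\notin W$, and $S\leq0$ on $W\oplus\C\zeta$ with equality only on $\C\zeta$. This space meets $\ker S$ only in $0$, and Lemma \ref{linalg} gives the result.
\end{proof}

\subsection{Genus and area}
Here we return to the test functions of \cite{Ros,ACS,Sargent}, replacing the local boundary condition used there by a spectral one.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\theta$ be a holomorphic one-form, $V$ the associated vector field, and $z=\theta(\eta)$. The Euclidean components $V_1,V_2,V_3$ of $V$ satisfy $\sum_a|\nabla V_a|^2=|\nabla V|^2+|AV|^2$. Using \eqref{id2} and \eqref{id5},
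\begin{align*}
\sum_aS(V_a,V_a)&=\int_\Sigma\big(|\nabla V|^2-|AV|^2\big)-\int_{\partial\Sigma}\II(\nu,\nu)|z|^2\\
&=\int_{\partial\Sigma}(-iz'-Hz)\bar z .
\end{align*}
On $\Gamma_i$, the operator $-i\partial_s-H$ has eigenvalues $(2\pi n-\int_{\Gamma_i}H)/L_i$, and its $n$-th eigenfunction has winding number $n$. Let $U_i$ be the eigenfunction with the largest negative eigenvalue. Then the operator is negative definite on $\N(U_i)$, and
\[\deg U_i+1=\Big\lceil\frac1{2\pi}\int_{\Gamma_i}H\Big\rceil .\]

By Lemma \ref{RR}(b), the sum $\sum_aS(V_a,V_a)$ is negative definite on a space of fields $V$ of real dimension at least $2\big(g-1+\sum_i(\deg U_i+1)\big)$. Projecting the three components to the negative eigenspace of $S$ is injective on this space. So its dimension is at most $3\Ind(\Sigma)$, which is the first claim.

If $H>0$, each ceiling is at least $1$. In the ball, $H=2$ and $\sum_iL_i=2\operatorname{Area}(\Sigma)$, which gives the area bound.
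\end{proof}

\subsection{FBMS with Index 4}
We use the following results of Tran.

\begin{theorem}[{\cite[Section 3.1]{Tran20}}]\label{tran}
Let $\Sigma\subset\B$ be an embedded FBMS of index $4$. Then $\zeta$ has no zeros in the interior and $\Sigma$ has genus zero. If $b=2$, then $\Sigma$ is congruent to the critical catenoid.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
An equatorial disk has index $1$, so Proposition \ref{plusone} gives $b\leq3$. Suppose that $\Sigma$ is embedded. By Theorem \ref{tran} it has genus zero. If $b=1$, it is a topological disk, and hence an equatorial disk by Nitsche's theorem \cite{Nitsche}, which is impossible. If $b=2$, it is the critical catenoid by Theorem \ref{tran}.
\end{proof}

\section{The Critical Catenoid and the Remaining Case}\label{examples}

Boundary curves that are long compared with their total curvature count at least twice.

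\begin{lemma}\label{long}
Let $\Sigma\subset\B$ be an embedded FBMS other than an equatorial disk. If $L_i>|K_i|$, then $N_i\geq2$. In particular, if this holds for all $i$, then $\Ind(\Sigma)\geq2b$.
\end{lemma}
\begin{proof}
By Gauss--Bonnet, $\Gamma_i$ divides the sphere into disks of areas $2\pi\pm K_i$, so $|K_i|<2\pi$. The spherical isoperimetric inequality reads $L_i^2+K_i^2\geq4\pi^2$, with equality only for circles. As $\Gamma_i$ is not a great circle, $L_i+|K_i|>2\pi$. So at least one of $n=\pm1$ is counted in \eqref{defN}. By assumption, so is $n=0$.
\end{proof}

For the equatorial disk, $L_1=2\pi$ and $K_1=0$, so $N_1=1$, which is its index. The critical catenoid is parametrized by
\[\frac{(\cosh t\cos\varphi,\ \cosh t\sin\varphi,\ t)}{t_0\cosh t_0},\qquad |t|\leq t_0,\qquad t_0\tanh t_0=1 .\]
Its boundary circles have
\[L_i=\frac{2\pi}{t_0},\qquad |K_i|=\frac{2\pi}{\cosh t_0}.\]
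Thus $|K_i|<L_i<2\pi$, and $N_1=N_2=2$. The bound $\sum N_i=4$ again equals the index.

We close with what our estimates say about a possible counterexample to the conjecture.

\begin{corollary}
Suppose that $\Sigma\subset\B$ is an embedded FBMS of index $4$ other than the critical catenoid. Then $\Sigma$ has genus zero and is bounded by three strictly convex spherical curves, at least two of which satisfy $L_i\leq|K_i|$. Moreover, $\Sigma$ is not invariant under the antipodal map.
\end{corollary}
\begin{proof}
By Theorem \ref{main2}, $g=0$ and $b=3$. By Theorem \ref{tran} we may assume $\zeta>0$ in the interior. Then $\Delta\zeta\leq0$, and the Hopf lemma gives $k=-\partial_\eta\zeta>0$. So the boundary curves are strictly convex and $K_i>0$. Since $N_1+N_2+N_3\leq4$, at least two of the $N_i$ equal $1$. For these, $L_i\leq|K_i|$ by Lemma \ref{long}.

If $\Sigma=-\Sigma$, the antipodal map would preserve one of the three curves. Having no fixed point, it would exchange the two disks bounded by that curve. Their areas would then agree, which contradicts $K_i>0$.
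\end{proof}

\end{document}
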